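\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Vv}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\dz}{{\det}_{\zeta}}
\newcommand{\dF}{{\det}_{F}}
\newcommand{\dL}{{\det}_{\Lambda}}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ran}{Ran}
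\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Adiabatic Decomposition of the $\z$-determinant]
{Adiabatic Decomposition of the $\z$-determinant.\\
The Case of a General Elliptic Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park and Wojciechowski computed the adiabatic limit of the ratio between the
$\z$-determinant of a Dirac Laplacian and the determinants of the
Atiyah--Patodi--Singer problems on two parts of the manifold. We study this
ratio for an elliptic differential operator of any order. Whenever the ratio
is defined, it is a constant determined by the cylinder times a Fredholm
determinant, and this gives the adiabatic limit. We prove that the
determinants exist, and find the constant, for all first order operators and
for higher order operators with stable symbol, such as strongly elliptic
systems. In general the constant is not local. The condition on the symbol
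cannot be omitted: for certain second order systems on a flat torus the
$\z$-function of the ratio has the natural boundary $\re s=1/8$.
\end{abstract}

\maketitle

\section*{Results}

Let $D:C^\infty(M;E)\to C^\infty(M;F)$ be an elliptic differential operator
of order $m\ge1$ between Hermitian bundles over a closed Riemannian manifold
of dimension $n\ge2$. Let a hypersurface $Y$ cut $M$ into $M_1$ and $M_2$. We
assume that the metrics are products on a bicollar $[-1,1]_u\times Y$, with
$M_1$ on the side $u\le0$, and that there
\begin{equation}\label{e:pr}
D=\sum_{j=0}^mA_j\partial_u^j ,
\end{equation}
where the differential operators $A_j$ on $Y$ do not depend on $u$. The
coefficient $G=A_m$ is a bundle isomorphism. Inserting $[-R,R]\times Y$ gives
a manifold $M_R$, which $\{0\}\times Y$ cuts into $M_{1,R}$ and $M_{2,R}$. We
write $D_{i,\infty}$ for the operator on $M_i$ with a half-infinite cylinder
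attached.

Suppose for a moment that $n$ is odd and that $D=G(\partial_u+B)$ is a
compatible Dirac operator. Park and Wojciechowski \cite{PW1} proved that
\begin{equation}\label{e:pw}
\lim_{R\to\infty}
\frac{\dz D_R^2}{\dz D_{1,R,\Pi_<}^2\cdot\dz D_{2,R,\Pi_>}^2}=2^{-\z_{B^2}(0)}
\end{equation}
if $\ker B=0$ and $\ker_{L^2}D_{i,\infty}=0$. Lee \cite{Lee} gave another
proof, valid in all dimensions. A kernel of $B$ is allowed in \cite{PW2}, and
Loya and Park \cite{LP} found an exact gluing formula, in which the right side
is multiplied by a Fredholm determinant on $Y$. In these works $D$ is of Dirac
type, $G$ is unitary and $B$ is self-adjoint, so that the cylinder can be
analyzed by separation of variables. Here we make none of these assumptions.

Even the existence of the determinants then needs a proof. For well-posed
first order problems Grubb \cite{G99} continued the $\z$-function
meromorphically, with a possible pole at $0$. In \cite{G03} she excluded the
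pole when $G$ is unitary, $B$ is principally self-adjoint, and the boundary
projection commutes principally with $B^2$.

\medskip

We first describe the boundary conditions. Call $z\in\C$ a \emph{root} if
$\sum A_jz^j$ is not invertible. Every vertical strip contains finitely many
roots. Fix $\delta\in\R$ such that no root has real part $\delta$. The Cauchy
data $\gamma f=(\partial_u^jf|_{u=0})_{0\le j<m}$ of a section of class $H^m$
lie in
\[
\Hh=\bigoplus_{j=0}^{m-1}H^{m-j-1/2}(Y;E).
\]
Let $W_1$ and $W_2$ be the spaces of Cauchy data of the solutions of $Df=0$ in
$e^{\delta u}H^m(\R_+\times Y)$ and in $e^{\delta u}H^m(\R_-\times Y)$,
respectively. Then $\Hh=W_1\oplus W_2$. Let $D_{i,R}$ be $D$ with the domain
\[
\Vv_i=\{f\in H^m(M_{i,R};E)\mid\gamma f\in W_i\}.
\]
For a Dirac operator and $\delta=0$ these are the Atiyah--Patodi--Singer
problems in \eqref{e:pw}. We use the index $i=0$ for the closed manifold, so
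that $M_{0,R}=M_R$, $W_0=\Hh$ and $\Vv_0=H^m(M_R;E)$. Put
\[
\Delta_{i,R}=D_{i,R}^*D_{i,R},\qquad
\z_R(s)=\sum_{i=0}^2\epsilon_i\,\z_{\Delta_{i,R}}(s),\qquad
\epsilon_0=1,\quad\epsilon_1=\epsilon_2=-1,
\]
where zero eigenvalues are omitted. We say that \emph{the ratio exists} if
$\z_R$ extends meromorphically to a half-plane $\re s>-\e$ and is regular at
$0$. We then put $\varrho(R)=e^{-\z_R'(0)}$. If each of the three
$\z$-functions is regular at $0$, then
\[
\varrho(R)=\frac{\dz\Delta_{0,R}}{\dz\Delta_{1,R}\cdot\dz\Delta_{2,R}} .
\]
By the \emph{cylinder data} we mean $Y$, the bundles and metrics over $Y$, the
operator \eqref{e:pr} and the number $\delta$.

For $(y,\xi)\in T^*Y\setminus0$ let $a_j(y,\xi)$ be the symbol of order $m-j$
of $A_j$. Let $\Ss_1(y,\xi)$ and $\Ss_2(y,\xi)$ be the spaces of solutions of
$\sum a_jv^{(j)}=0$ which decay as $u\to+\infty$ and as $u\to-\infty$. We call
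$D$ \emph{stable} if, over each component of $Y$, each of the maps
\begin{equation}\label{e:stable}
\Ss_i(y,\xi)\ni v\longmapsto(v(0),\dots,v^{(j)}(0))\in E_y^{\,j+1},
\qquad i=1,2,\quad0\le j<m,
\end{equation}
is injective for all $(y,\xi)$ or surjective for all $(y,\xi)$. The map with
$j=m-1$ is always injective, so \emph{every first order elliptic operator is
stable}. So is every operator of even order whose Dirichlet problem is
elliptic on both sides of $Y$, since then the map with $j=m/2-1$ is bijective.
This covers strongly elliptic systems, and all scalar elliptic operators if
$n\ge3$.

A section $f_i\in\Vv_i$, $i=1,2$, continues across $Y$ as a solution
$\tilde f_i$ on the opposite half-cylinder. Choose
$\chi\in C_c^\infty(-R-1,R+1)$ equal to $1$ near $0$, and define the gluing map
\[
J_R:\Vv_1\oplus\Vv_2\to\Vv_0,\qquad
J_R(f_1,f_2)=
\begin{cases}
f_1+\chi\tilde f_2&\text{on }M_{1,R},\\
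f_2+\chi\tilde f_1&\text{on }M_{2,R}.
\end{cases}
\]
Its adjoint is taken for the norms $(\|Df\|^2+\|\pi_if\|^2)^{1/2}$ on $\Vv_i$,
where $\pi_i$ is the $L^2$-projection onto $\ker D_{i,R}$. Our first result is
the decomposition theorem.

\begin{thm}\label{t:main}
The existence of the ratio depends only on the cylinder data. Whenever it
exists, there is a constant $\varrho_\infty>0$, depending only on the cylinder
data, with the following properties.

{\rm(a)} For every $R\ge0$, without any invertibility assumption,
\[
\varrho(R)=\varrho_\infty\cdot\dF(J_R^*J_R).
\]

{\rm(b)} Suppose that there are no imaginary roots and $\delta=0$. Let
$h=\dim\ker_{L^2}D_{1,\infty}+\dim\ker_{L^2}D_{2,\infty}$. Then, for some
$c>0$ and large $R$, the first $h$ eigenvalues of $\Delta_{0,R}$ are
$O(e^{-cR})$ and the others exceed $c$. If $p(R)$ is the product of the
nonzero eigenvalues among the first $h$, then
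\[
\varrho(R)/p(R)=\varrho_\infty+O(e^{-cR}).
\]
In particular $\lim_{R\to\infty}\varrho(R)=\varrho_\infty$ if $h=0$.

{\rm(c)} For any $\delta$, if $D_{1,0}$ and $D_{2,0}$ are invertible, then
$\varrho(R)=\varrho_\infty+O(e^{-2cR})$ for every $c$ smaller than the width
of the root-free strip containing the line $\re z=\delta$.
\end{thm}

We prove this in Section 1. In Section 2 we show that the determinants exist
for stable operators and compute $\varrho_\infty$.

Fix a positive, invertible, elliptic, classical pseudodifferential operator
$\Lambda$ of order one on $E|_Y$. For an operator $K$ of order zero with
spectrum in $(0,\infty)$ put $\dL K=\exp\Tr_\Lambda\log K$, where
$\Tr_\Lambda A$ is the finite part of $\Tr(A\Lambda^{-\s})$ at $\s=0$. Let
$\Lambda_{ij}$ be the compression of $\Lambda$ to
\[
W_i^j=\{\phi_j\mid\phi\in W_i,\ \phi_0=\dots=\phi_{j-1}=0\}.
\]
Formula \eqref{e:Kinf} below defines an operator $K_\infty$ of order zero
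which records the relative position of $W_1$ and $W_2$. Formula
\eqref{e:kappa} defines a number $\kappa$ as a noncommutative residue. It is
\emph{local}, that is, the integral over $Y$ of a density computed from
finitely many terms of the symbols of $D$ and $\Lambda$.

\begin{thm}\label{t:const}
Let $D$ be stable. Then each $\z_{\Delta_{i,R}}$ extends meromorphically to
$\C$ and is regular at $0$, and
\begin{equation}\label{e:const}
\varrho_\infty=\frac{e^{-\kappa}}{\dL K_\infty}\,
\prod_{j=1}^{m-1}
\Bigl(\frac{\dz\Lambda_{1j}\cdot\dz\Lambda_{2j}}{\dz\Lambda}\Bigr)^{2j}.
\end{equation}
\end{thm}

For first order operators the formula simplifies.

\begin{cor}\label{c:first}
Let $D$ be any elliptic operator of first order, $D=G(\partial_u+B)$ on the
bicollar. Let $P_>$ and $P_<$ be the projections onto $W_1$ and $W_2$ which
are orthogonal for the scalar product $\langle|G|\phi,\psi\rangle_{L^2(Y)}$.
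Then
\[
\varrho_\infty=\frac{2^{-\z_\Lambda(0)}\,e^{-\kappa}}{\dL(P_>+P_<)} .
\]
If $n$ is even and $\Lambda^2$ is a differential operator, the numerator
equals $1$. If $G$ is unitary, $B=B^*$ is invertible and $\delta=0$, then
$\varrho_\infty=2^{-\z_{B^2}(0)}$.
\end{cor}

The denominator is a regularized product of the squared sines of the angles
between $W_1$ and $W_2$. It does not appear in \eqref{e:pw} because there the
two spaces are orthogonal. It appears as soon as one adds a real constant to a
Dirac operator (Remark \ref{r:mass}).

One would like Theorem \ref{t:const} to hold for all elliptic operators, or at
least the singularities of the three $\z$-functions to cancel. In Section 3 we
show that both statements are false, already in order two.

\begin{thm}\label{t:counter}
There is an elliptic $2\times2$ system of order two with constant coefficients
on a flat three-dimensional torus, with no imaginary roots and with
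$\ker_{L^2}D_{i,\infty}=0$, which has the following property. For $\delta=0$
and every $R$, the function $\z_R(s)$ is meromorphic for $\re s>1/8$ and has
the line $\re s=1/8$ as a natural boundary.
\end{thm}

\begin{rem}
The reduction to a Dirichlet-to-Neumann operator with a parameter is the
method of Forman \cite{Fo} and of Burghelea, Friedlander and Kappeler
\cite{BFK}. It was applied to adiabatic limits in \cite{Lee} and \cite{MM}.
The Fredholm determinants in Theorem \ref{t:main}(a) and in \eqref{e:scat} are
modeled on those found for Dirac operators in \cite{Sc} and \cite{LP}.
Boundary conditions for general elliptic operators are studied in \cite{BB}
and \cite{BGS}. The calculus in the Appendix is a variant of those of Grubb
and Seeley \cite{GS} and Seiler \cite{Sei}. Holomorphic families and the
parity argument come from \cite{KV} and \cite{PS}. The word ``stable'' is
borrowed from the Gohberg--Krein theory of partial indices. Outside the cases
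(b) and (c) we prove the exact formula (a), but we do not determine the
asymptotics of its right side.
\end{rem}

\section{Krein's Formula. Reduction to the Cylinder}\label{s:red}

In this section $D$ need not be stable. By the Fourier transform in $u$ and
the estimates of \cite{AV}, the operator
\begin{equation}\label{e:iso}
D:e^{\delta u}H^m(\R\times Y)\to e^{\delta u}L^2(\R\times Y)
\end{equation}
is an isomorphism. Two solutions on opposite half-cylinders with the same
Cauchy data fit together to an element of its kernel. Hence $W_1\cap W_2=0$,
and such a solution is determined by its Cauchy data. If
$g\in H^m(\R_+\times Y)$ has bounded support, extend $Dg$ by zero and let $f$
be its preimage under \eqref{e:iso}. Then
$\gamma g=\gamma(g-f)+\gamma f\in W_1+W_2$. A shift of the contour shows that
$f$, and hence $W_i$, does not change when $\delta$ moves in a root-free strip.

The projections $\Pi_1,\Pi_2$ of the splitting $\Hh=W_1\oplus W_2$ are the
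Calder\'on projections of the cylinder. By \cite{S66}, the $(j,k)$ entry of
$\Pi_i$ is a classical pseudodifferential operator of order $j-k$, and the
principal symbol of $\Pi_i$ projects onto the Cauchy data of $\Ss_i(y,\xi)$.

We write $\Vv=\Vv_1\oplus\Vv_2$ and $D_c=D_{1,R}\oplus D_{2,R}$, and we often
drop the index $R$.

\begin{lem}\label{l:J}
On $\Vv_i$ we have $\|f\|_{H^m}\le C(\|Df\|+\|f\|)$. The map $J$ is an
isomorphism, and the singular values of $J^*J-1$ decrease rapidly.
\end{lem}

\begin{proof}
For $f\in\Vv_i$, $i=1,2$, continue $\chi f$ across $Y$ by $\tilde f$ and apply
\eqref{e:iso}. This gives $\|\chi f\|_{H^m}\le C\|D(\chi f)\|$. The estimate
follows from this and the interior estimate, since $[D,\chi]$ has order $m-1$.

We have $\gamma J(f_1,f_2)=\gamma f_1+\gamma f_2$. So $J$ is the identity on
the pairs with vanishing Cauchy data, and on the quotient it is the
isomorphism $W_1\oplus W_2\to\Hh$. Finally, $DJ-D_c$ sends $(f_1,f_2)$ to
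$[D,\chi]\tilde f_1+[D,\chi]\tilde f_2$. By interior regularity it maps $\Vv$
continuously into $C^\infty(M_R;F)$, so its singular values decrease rapidly.
The terms with $\pi_i$ have finite rank, and the last claim follows.
\end{proof}

Thus $\Delta_i$ has discrete spectrum, and by the min-max principle its
$\z$-function converges for $\re s>n/2m$.

We first remove the kernels. Choose finitely many smooth sections $e$, each
supported in the interior of $M_{1,R}$ or of $M_{2,R}$, such that no nonzero
element of any $\ker D_{i,R}$ is orthogonal to all of them. Put
$V=\sum_e\langle\cdot,e\rangle e$. Then the operators $\Delta_i+V$ are
invertible.

\begin{lem}\label{l:V}
Replace $\Delta_i$ by $\Delta_i+V$, and replace $\|\pi_if\|^2$ by
$\langle Vf,f\rangle$ in the norm of $\Vv_i$. Then the $\z$-functions change by
entire functions, and $\varrho/\dF(J^*J)$ does not change.
\end{lem}

\begin{proof}
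Let $A_t=\Delta_i+(1-t)V+t\pi_i$. Then $\z_{A_1}-\z_{\Delta_i}$ is constant and
\[
\partial_t\z_{A_t}(s)=-s\Tr\bigl((\pi_i-V)A_t^{-s-1}\bigr).
\]
This is entire, because the ranges of $V$ and $\pi_i$ lie in the domain of
every power of $A_t$. It follows that
$-(\z_{A_1}-\z_{A_0})'(0)=\log\dF(A_0^{-1}A_1)$. The two scalar products on
$\Vv_i$ are related by the operator $A_0^{-1}A_1$. So, in passing from $V$ to
$\pi_i$, both $\varrho$ and $\dF(J^*J)$ are multiplied by
$\dF(A_0^{-1}A_1)^{\epsilon_i}$.
\end{proof}

From now on this replacement is understood, except in the proof of (b). For
$\mu\ge0$ put $\lambda=\mu^{2m}$ and define the Dirichlet-to-Neumann forms on
$\Hh$ by
\begin{equation}\label{e:N}
N_i(\mu)[\phi]=\min\bigl\{\|Df\|^2+\langle Vf,f\rangle+\lambda\|f\|^2
\bigm| f\in H^m(M_{i,R}),\ \gamma f=\phi\bigr\}.
\end{equation}
Then $N_0=N_1+N_2$. The minimizer solves the Dirichlet problem for
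$D^*D+V+\mu^{2m}$, which is elliptic with parameter. We use the following
standard consequences of the construction of its parametrix
(\cite{S69}, \cite{G96}, \cite{BFK}). The term $V$ is smoothing and supported
away from $Y$, so it does not affect the construction.

\smallskip
\noindent(N1) The $(j,k)$ entry of $N_i(\mu)$ is a classical
pseudodifferential operator with parameter $\mu$, of order $2m-1-j-k$. For
$i=1,2$ the principal symbol at $\xi=0$, $\mu=1$ is the positive form
\begin{equation}\label{e:C}
C_i[\phi]=\min\Bigl\{\int\bigl(|Gv^{(m)}|^2+|v|^2\bigr)du\Bigm|\gamma v=\phi\Bigr\},
\qquad\phi\in E_y^{\,m},
\end{equation}
where the integral is over $\R_-$ for $i=1$ and over $\R_+$ for $i=2$.

\noindent(N2) The cylinder data determine $N_i(\mu)$ up to a
\emph{negligible} family, that is, a Schwartz function of $\mu\ge0$ with
values in the smoothing operators.
\smallskip

Let $Q_i(\mu):W_i\to W_i^*$ be the restriction of the form $N_i(\mu)$ to
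$W_i$. By Lemma \ref{l:J} and the choice of $V$ we have
$Q_i(\mu)\ge Q_i(0)\ge c>0$. We regard $Q_c=Q_1\oplus Q_2$ as a form on $\Hh$.

\begin{lem}\label{l:schur}
The operator $Q_0(0)-Q_c(0)$ is smoothing, and
\[
\dF(J^*J)=\dF\bigl(Q_c(0)^{-1}Q_0(0)\bigr).
\]
\end{lem}

\begin{proof}
Split $\Vv$ and $\Vv_0$ into the sections with vanishing Cauchy data and the
orthogonal complements. The complements are isometric to $\Hh$ with the forms
$Q_c(0)$ and $Q_0(0)$. In these splittings
\[
J=\begin{pmatrix}1&X\\0&\bar J\end{pmatrix},\qquad
J^*J=\begin{pmatrix}1&X\\X^*&X^*X+\bar J^*\bar J\end{pmatrix},
\]
where $\bar J$ is the identity of $\Hh$. Thus
$\bar J^*\bar J=Q_c(0)^{-1}Q_0(0)$. By Lemma \ref{l:J}, $X$ and
$\bar J^*\bar J-1$ have rapidly decreasing singular values, and the Schur
complement gives the determinant. A classical pseudodifferential operator with
rapidly decreasing singular values is smoothing.
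\end{proof}

Fix a large integer $l$. For a family $A(\mu)$ of invertible operators put
\[
\ell(A)=\Tr\partial_\mu^{\,l-1}(A^{-1}\partial_\mu A).
\]
Our families act between closed subspaces of Sobolev spaces on $Y$, and each
$\mu$-derivative lowers the order by one. So the $\nu$-th singular value of
$\partial_\mu^kA$ is $O(\nu^{-k/(n-1)})$. This property passes to products and
inverses. By H\"older's inequality, a product containing $l$ derivatives in
total is of trace class, and its factors may be permuted cyclically under the
trace. Leibniz's rule therefore gives
\begin{equation}\label{e:add}
\ell(AA')=\ell(A)+\ell(A').
\end{equation}

We use the Mellin transform in the normalization
\[
\Mm[g](\s)=\frac1{(\s-1)\cdots(\s-l+1)}\int_0^\infty\mu^{l-1-\s}g(\mu)\,d\mu .
\]
If $f$ is smooth on $[0,\infty)$ and $f^{(k)}=O(\mu^{-k})$ for $k\ge1$, then
integration by parts gives
\begin{equation}\label{e:parts}
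\Mm[f^{(l)}](\s)=\int_0^\infty\mu^{-\s}f'(\mu)\,d\mu,\qquad0<\re\s<1 .
\end{equation}
In particular, for $a>0$, a positive integer $k$ and $0<\re\s<l$,
\begin{equation}\label{e:one}
\Mm[\partial_\mu^l\log(a+\mu^k)](\s)=\frac{\pi}{\sin(\pi\s/k)}\,a^{-\s/k}.
\end{equation}
By scaling, the integral of the absolute value is a multiple of
$a^{-\re\s/k}$. From now on $\s=2ms$.

\begin{prop}\label{p:krein}
Let $\Delta_i^{\rm Dir}$ be $D^*D+V$ on $M_{i,R}$ with the Dirichlet condition
$\gamma f=0$. For $n<\re\s<l$,
\begin{equation}\label{e:krein}
\z_{\Delta_i}(s)-\z_{\Delta_i^{\rm Dir}}(s)
=\frac{\sin\pi s}{\pi}\,\Mm[\ell(Q_i)](\s),
\end{equation}
and consequently
\begin{equation}\label{e:zR}
\z_R(s)=\frac{\sin\pi s}{\pi}\sum_{i=0}^2\epsilon_i\,\Mm[\ell(Q_i)](\s).
\end{equation}
\end{prop}

\begin{proof}
Let $\Pp:W_i\to L^2$ send $\phi$ to the minimizer in \eqref{e:N}. The
splitting $\Vv_i=\ker\gamma\oplus\Pp W_i$ is orthogonal for the form of
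$\Delta_i+\lambda$. This gives Krein's formula
\[
(\Delta_i+\lambda)^{-1}-(\Delta_i^{\rm Dir}+\lambda)^{-1}=\Pp Q_i^{-1}\Pp^*,
\]
as well as $Q_i^{-1}=\gamma(\Delta_i+\lambda)^{-1}\gamma^*$. Differentiating
the minimum problem gives
\[
\partial_\lambda\Pp=-(\Delta_i^{\rm Dir}+\lambda)^{-1}\Pp,\qquad
\partial_\lambda Q_i=\Pp^*\Pp .
\]
Multiply Krein's formula by $d\lambda/d\mu$ and apply $\partial_\mu^{l-1}$. In
each term on the right, one of the three factors contains a high power of a
resolvent and so is of trace class. We may therefore move the factor coming
from $\Pp$ to the end, and we obtain
\[
\Tr\partial_\mu^l\log(\Delta_i+\mu^{2m})
-\Tr\partial_\mu^l\log(\Delta_i^{\rm Dir}+\mu^{2m})=\ell(Q_i).
\]
Now apply \eqref{e:one} to each eigenvalue. Formula \eqref{e:zR} follows
because $\Delta_0^{\rm Dir}=\Delta_1^{\rm Dir}\oplus\Delta_2^{\rm Dir}$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{t:main} and of {\rm(a)}]
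Consider a second problem with the same cylinder data, and mark its objects
with a tilde. By (N2), $\tilde Q_i-Q_i$ is negligible. The family $Q_i^{-1}$
and its derivatives grow at most polynomially. Hence
\[
g(\mu)=\sum_i\epsilon_i\log\dF(Q_i^{-1}\tilde Q_i)
\]
is a Schwartz function on $[0,\infty)$. By \eqref{e:add}, \eqref{e:parts} and
\eqref{e:zR}, the difference $\tilde\z_{\tilde R}-\z_R$ is the continuation of
\begin{equation}\label{e:diff}
\frac{\sin\pi s}{\pi}\int_0^\infty\mu^{-\s}g'(\mu)\,d\mu .
\end{equation}
This function is meromorphic on $\C$ and regular at $0$, with derivative
$-g(0)$ there. So one ratio exists if and only if the other does, and then
$\tilde\varrho/\varrho=e^{g(0)}$. By Lemma \ref{l:schur} and the
multiplicativity of the Fredholm determinant,
$e^{g(0)}=\dF(\tilde J^*\tilde J)/\dF(J^*J)$. Thus $\varrho/\dF(J^*J)$ depends
only on the cylinder data, and we call it $\varrho_\infty$.
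\end{proof}

For the adiabatic limit we need the translations. Let $S_1(t):W_1\to W_1$ and
$S_2(t):W_2\to W_2$, $t\ge0$, send the Cauchy data of a solution at $u=0$ to
its Cauchy data at $u=t$ and at $u=-t$, respectively. For any real
$\delta',\delta''$ in the root-free strip,
\begin{equation}\label{e:S}
\|S_1(t)\|\le Ce^{\delta't},\qquad\|S_2(t)\|\le Ce^{-\delta''t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(b)}]
We use the original operators and norms. All constants are independent of $R$.
The operator $D_{i,\infty}:H^m\to L^2$ is Fredholm, as one sees by patching the
inverse of \eqref{e:iso} with an interior parametrix. Restriction identifies
its kernel with $\ker D_{i,R}$, so $\Nn=\ker D_c$ has dimension $h$.

Continue $f\in\Vv_i$ by $\tilde f$ and write the result as $k+g$, where
$k\in\ker D_{i,\infty}$ and $\|g\|_{H^m}\le C\|Df\|$. Then
$\|k\|_{H^m}\le C\|k\|_{L^2(M_i)}\le C(\|\pi_if\|+\|g\|)$. Hence the norm of
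$\Vv$ is uniformly equivalent to the $H^m$-norm.

Take $\chi$ equal to $1$ for $|u|\le R/2$ and to $0$ for $|u|\ge R/2+1$, with a
fixed profile in between. Then $J$ and $J^{-1}$ are uniformly bounded in the
$H^m$-norms. By \eqref{e:S} with $\delta'<0<\delta''$, the trace norm of
$DJ-D_c$ is $O(e^{-cR})$. Also $\|Jk-k\|\le Ce^{-cR}\|k\|$ for $k\in\Nn$, since
the Cauchy data of $k$ are exponentially small. So the Rayleigh quotient of
$\Delta_0$ is exponentially small on $J\Nn$, and it is bounded below on
$J(\Nn^\perp)$, which has codimension $h$. The statement about the eigenvalues
follows from the min-max principle.

Let $\pi$ be the projection onto the span $\Ee$ of the first $h$
eigensections. For $k\in\Nn$ we have
$\|(1-\pi)Jk\|\le C\|DJk\|\le Ce^{-cR}\|k\|$. Hence
\begin{equation}\label{e:small}
|\det(\pi J:\Nn\to\Ee)|^2=1+O(e^{-cR})
\end{equation}
in $L^2$-orthonormal bases. Replace the scalar product of $\Vv_0$ by the form
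\[
q(g)=\|Dg\|^2-\|D\pi g\|^2+\|\pi g\|^2 .
\]
This divides $\dF(J^*J)$ by $p(R)$. The form $q(Jf)$ differs from
$\|D_cf\|^2+\|\pi Jf\|^2$ by $O(e^{-cR})$ in trace norm. The latter form
differs from the scalar product of $\Vv$ by a uniformly bounded form of rank
at most $2h$. Its determinant is \eqref{e:small}, because the map
$f\mapsto(D_cf,\pi Jf)$ is triangular for $\Vv=\Nn^\perp\oplus\Nn$ and $D_c$ is
isometric on $\Nn^\perp$. The Fredholm determinant is Lipschitz on bounded sets
of trace class perturbations. So $\dF(J^*J)/p(R)=1+O(e^{-cR})$, and (b)
follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(c)}]
Let $\phi\in W_2$, and let $\tilde\phi$ be the corresponding solution on
$\R_-\times Y$. Then $\chi\tilde\phi-D_{1,0}^{-1}[D,\chi]\tilde\phi$ is a
solution on $M_1$. Its Cauchy data are $\phi+T_1\phi$, where $T_1:W_2\to W_1$
is of trace class. Define $T_2:W_1\to W_2$ in the same way.

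Apply this to $S_2(R)\phi$ and continue the solution along the cylinder. We
get a solution on $M_{1,R}$ with Cauchy data $\phi+T_1^R\phi$, where
$T_1^R=S_1(R)T_1S_2(R)$. The same holds on $M_{2,R}$ with
$T_2^R=S_2(R)T_2S_1(R)$. The operator $D_{i,R}$ is injective, since
restriction embeds its kernel in $\ker D_{i,0}$. So the Cauchy data of the
solutions on $M_{i,R}$ form exactly the graph of $T_i^R$.

Put $T=T_1^R\Pi_2+T_2^R\Pi_1$. By \eqref{e:S},
\[
\dF(1-T)=\dF\bigl(1-T_1S_2(2R)T_2S_1(2R)\bigr)=1+O(e^{-2(\delta''-\delta')R}).
\]
For large $R$ the two graphs therefore intersect trivially. Then $D_{0,R}$ is
injective and we may take $V=0$. The nonnegative form $N_i(0)$ vanishes on the
graph of $T_i^R$, so that $N_i(0)[\phi]=Q_i(0)[\Pi_i(1-T)\phi]$. Hence
$Q_0(0)=(1-T)^*Q_c(0)(1-T)$. Part (a) and Lemma \ref{l:schur} give
\begin{equation}\label{e:scat}
\varrho(R)=\varrho_\infty\,\bigl|\dF\bigl(1-T_1S_2(2R)T_2S_1(2R)\bigr)\bigr|^2,
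\end{equation}
and (c) follows.
\end{proof}

\section{Computations on the Cylinder}\label{s:cyl}

We now assume that $D$ is stable and analyze the right side of \eqref{e:zR}.
The components of $\Hh$ enter $N_i(\mu)$ with different powers of $\mu$, and
$W_i$ mixes them. Stability allows us to separate them.

\begin{lem}\label{l:tri}
The $L^2$-orthogonal projection $P_i^j$ onto the closure of $W_i^j$ is a
classical operator of order zero. Put $P_i=\diag(P_i^j)$. There is a lower
triangular matrix $U_i=U_iP_i$ of classical operators, with $(j,k)$ entry of
order $j-k$ and with diagonal $P_i$, which maps $P_i\Hh$ isomorphically onto
$W_i$.
\end{lem}

\begin{proof}
We work over one component of $Y$ and omit $i$. We use two standard facts
about classical operators of order zero. The orthogonal projection onto the
range of an idempotent is again such an operator. If $T$ acts between the
ranges of two projections, and its principal symbol is everywhere injective or
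everywhere surjective, then $T^*T$ or $TT^*$ is elliptic there. Hence $T$ has
closed range, and its Moore--Penrose inverse $T^+$ is classical of order zero.

Let $\mathbf\Lambda=\diag(\Lambda^j)$. The space $\mathbf\Lambda^{-1}W$ is the
range of an idempotent of order zero. Let $O_j$ be the orthogonal projection
onto its subspace $\phi_0=\dots=\phi_{j-1}=0$. Suppose that $O_j$ is
pseudodifferential and that its principal symbol projects onto the
corresponding subspace of the rescaled Cauchy data of $\Ss(y,\xi)$. This is
true for $j=0$. Let $T$ be the map $\phi\mapsto\phi_j$ on $\Ran O_j$. Its
principal symbol is injective if \eqref{e:stable} is injective, and surjective
if \eqref{e:stable} is surjective. So $O_{j+1}=O_j-T^+T$ has the same
properties as $O_j$, and the induction continues.

The space $W^j$ is the range of the idempotent $\Lambda^jTT^+\Lambda^{-j}$,
which proves the claim about $P^j$. Take $\mathbf\Lambda T^+\Lambda^{-j}P^j$ as
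the $j$-th column of $U$. It takes values in $W$, its entries above the
diagonal vanish, and its diagonal entry is $P^j$. So $U$ is injective on
$P\Hh$. It is onto $W$, since its columns remove the components of an element
of $W$ one after another.
\end{proof}

For $i=0$ we put $P_0=U_0=1$ and $\Lambda_{0j}=\Lambda$. We use the classes
$\Aa^w$, the limits $A_\infty$ and the family $\Theta$ of the Appendix.

The operator $\Lambda_{ij}$ is a direct summand of the positive elliptic
operator
\[
\Lambda_i'=P_i\Lambda P_i+(1-P_i)\Lambda(1-P_i).
\]
So $\z_{\Lambda_{ij}}$ is meromorphic, with at most a simple pole at $0$ of
residue $\res P_i^j$. The noncommutative residue of a pseudodifferential
projection vanishes \cite{Wo}. Hence $\dz\Lambda_{ij}$ is defined. Also,
$\Lambda_i'+\mu$ is positive in $\Aa^1$, and its inverse lies in $\Aa^{-1}$.

We parametrize $W_i$ by $\Ran P_i\subset H^{m-1/2}(Y;E^m)$, putting
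\[
\Phi_i(\mu)=U_i\diag\bigl((\Lambda_{ij}+\mu)^jP_i^j\bigr),\qquad
\hat Q_i=\Phi_i^*N_i\Phi_i .
\]
By Proposition \ref{p:calc}, the $(j,k)$ entry of $\Phi_i$ lies in $\Aa^j$. Its
limit is $P_i^j$ for $j=k$ and zero otherwise. By (N1),
$\hat Q_i\in\Aa^{2m-1}$ and its limit is $P_iC_iP_i$, where $C_0=C_1+C_2$.

Lemma \ref{l:J} and the trace theorem with parameter give
\[
N_i(\mu)[\phi]\ge c\sum_j\|\Theta^{m-j-1/2}\phi_j\|^2,\qquad\phi\in W_i .
\]
The equation $\phi=\Phi_i\psi$ is solved recursively by
\[
\psi_j=(\Lambda_{ij}+\mu)^{-j}P_i^j\Bigl(\phi_j-\sum_{k<j}(\Phi_i)_{jk}\psi_k\Bigr).
\]
So the $k$-th column of $\Phi_i^{-1}$ lies in $\Aa^{-k}$, and
\begin{equation}\label{e:pos}
\hat Q_i(\mu)[\psi]\ge c\,\|\Theta^{m-1/2}\psi\|^2,\qquad\psi\in\Ran P_i .
\end{equation}

The operators $Z_i=\Phi_i(0)^{-1}\Pi_i\Phi_0(0)$, $i=1,2$, have order zero. The
map $(Z_1,Z_2)$ is an isomorphism onto $\Ran P_1\oplus\Ran P_2$, and its
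inverse has order zero as well. By \eqref{e:pos}, both $\hat Q_0$ and
$\hat Q_c=Z_1^*\hat Q_1Z_1+Z_2^*\hat Q_2Z_2$ are positive in $\Aa^{2m-1}$. Put
\[
K(\mu)=\hat Q_c(\mu)^{-1}\hat Q_0(\mu).
\]
Then $\log K\in\Aa^0$, and its limit is the logarithm of
\begin{equation}\label{e:Kinf}
K_\infty=(Z_1^*C_1Z_1+Z_2^*C_2Z_2)^{-1}(C_1+C_2).
\end{equation}
The local term of Theorem \ref{t:const} is
\begin{equation}\label{e:kappa}
\kappa=\res\Bigl(\log K_\infty\,\log\Lambda
-\int_0^\infty\log\mu\;\partial_\mu\log K(\mu)\,d\mu\Bigr).
\end{equation}
The symbols of all operators in this construction are obtained from those of
$D$ and $\Lambda$ by the symbol calculus, so $\kappa$ is local.

\begin{proof}[Proof of Theorem \ref{t:const}]
By \eqref{e:add},
\begin{equation}\label{e:lhat}
\ell(\hat Q_i)=\ell(Q_i)+\sum_j2j\,\ell(\Lambda_{ij}+\mu).
\end{equation}
Let $A=(\Lambda_i'+\mu)^{2m-1}$ and $K_i=A^{-1}(\hat Q_i+(1-P_i)A)$. This is a
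quotient of two positive elements of $\Aa^{2m-1}$, and
\[
\ell(Q_i)=\ell(K_i)+\sum_j(2m-1-2j)\,\ell(\Lambda_{ij}+\mu).
\]
So \eqref{e:krein} and \eqref{e:one} give
\[
\z_{\Delta_i}(s)=\z_{\Delta_i^{\rm Dir}}(s)
+\frac{\sin\pi s}{\pi}\Mm[\ell(K_i)](\s)
+\frac{\sin\pi s}{\sin\pi\s}\sum_j(2m-1-2j)\z_{\Lambda_{ij}}(\s).
\]
The first term is meromorphic and regular at $0$ by \cite{S69} and the
argument of Lemma \ref{l:V}. So is the second, by Proposition \ref{p:mellin},
and so is the third. This proves the first assertion.

Next, $\ell(\hat Q_c)=\ell(\hat Q_1)+\ell(\hat Q_2)$, and therefore
$\ell(K)=\sum\epsilon_i\ell(\hat Q_i)$. By \eqref{e:zR} and \eqref{e:lhat},
\[
\z_R(s)=\frac{\sin\pi s}{\pi}\Mm[\ell(K)](\s)
-\frac{\sin\pi s}{\sin\pi\s}\sum_{i,j}2j\,\epsilon_i\,\z_{\Lambda_{ij}}(\s).
\]
The two trigonometric factors are $s+O(s^3)$ and $1/2m+O(s^2)$. The operator
$K(0)$ is conjugate to $Q_c(0)^{-1}Q_0(0)$ by $\Phi_0(0)$. By Lemma
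\ref{l:schur}, $K(0)-1$ is smoothing and $\dF K(0)=\dF(J^*J)$. Proposition
\ref{p:mellin} now gives
\[
-\z_R'(0)=\log\dF(J^*J)-\log\dL K_\infty-\kappa
-\sum_{i,j}2j\,\epsilon_i\log\dz\Lambda_{ij}.
\]
This is \eqref{e:const}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:first}]
For $m=1$ we have $Z_i=\Pi_i$ and
\[
K=(\Pi_1^*N_1\Pi_1+\Pi_2^*N_2\Pi_2)^{-1}(N_1+N_2).
\]
The minimizer in \eqref{e:C} is $e^{-|u||G|^{-1}}\phi$, so $C_1=C_2=|G|$. Let
$\dagger$ denote the adjoint for $\langle|G|\cdot,\cdot\rangle$. Then
$K_\infty=2(\Pi_1^\dagger\Pi_1+\Pi_2^\dagger\Pi_2)^{-1}$. The relations
$\Pi_1P_>=P_>$ and $\Pi_2P_>=0$ give $P_>\Pi_1^\dagger=P_>$ and
$P_>\Pi_2^\dagger=0$, and similarly for $P_<$. Hence
\[
(P_>+P_<)(\Pi_1^\dagger\Pi_1+\Pi_2^\dagger\Pi_2)=\Pi_1+\Pi_2=1 .
\]
So $K_\infty=2(P_>+P_<)$, which proves the formula.

Now let $n$ be even and let $\Lambda^2$ be differential. Then $\z_\Lambda(0)=0$,
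since $\dim Y$ is odd. For a formal symbol $a=\sum a_j$, with $a_j$
homogeneous of integer degree $j$ in $(\xi,\mu)$, put
\[
a^\sharp=\sum(-1)^ja_j(y,-\xi,\mu).
\]
This involution respects products and adjoints, and it fixes differential
operators and $\mu^2$. We claim that $\Pi_1^\sharp=\Pi_2$ and
$N_1^\sharp=-N_2$.

The idempotents $\Pi_1^\sharp$ and $\Pi_2$ commute with $B$ and have the same
principal symbol. A leading term of $\Pi_1^\sharp(1-\Pi_2)$ or of
$(1-\Pi_1^\sharp)\Pi_2$ would intertwine complementary spectral subspaces of
the principal symbol of $B$. So both products vanish, and
$\Pi_1^\sharp=\Pi_2$.

Put $H=G^*G$. On the half-cylinders the minimizers satisfy
$H(\partial_u+B)f=Xf$, with $X=N_1$ and $X=-N_2$ respectively. Substitution in
$(D^*D+\mu^2)f=0$ gives
\[
XH^{-1}X-XB-B^*X=\mu^2 .
\]
The principal symbol of $H^{-1}X-B$ has its spectrum in the right half-plane
for $X=N_1$. It has its spectrum in the left half-plane for $X=-N_2$, and also
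for the formal solution $X'=N_1^\sharp$. The last two solutions satisfy
\[
(H^{-1}X-B)^*(X-X')+(X-X')(H^{-1}X'-B)=0 .
\]
By Sylvester's theorem the leading term of $X-X'$ vanishes. Hence $X=X'$, and
the claim is proved.

It follows that $K^\sharp=K$ and $(\log K)^\sharp=\log K$. So, in the symbol of
the family $L(\s)$ in the proof of Proposition \ref{p:mellin}, the term of
degree $-\s-j$ has parity $(-1)^j$ in $\xi$. The same is true of
$\Lambda^{-\s}$. The term of degree $-\dim Y$ of the operator in
\eqref{e:kappa} is therefore odd in $\xi$, and $\kappa=0$.

Finally, let $G$ be unitary, let $B=B^*$ be invertible, and take $\delta=0$
and $\Lambda=|B|$. Then $P_>+P_<=1$. Modulo smoothing families $N_1$ and $N_2$
are $(B^2+\mu^2)^{1/2}\pm B$, so that $\log K=k(\mu\Lambda^{-1})$ with
\[
k(t)=\log\frac{2\sqrt{1+t^2}}{1+\sqrt{1+t^2}} .
\]
The operator in \eqref{e:kappa} is then the scalar
$-\int_0^\infty k'(t)\log t\,dt$, modulo a smoothing operator. Hence
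$\kappa=0$.
\end{proof}

\begin{rem}\label{r:mass}
Add to the Dirac operator of \eqref{e:pw} a real constant $a$ with $a^2<B^2$.
The tangential operator becomes $B-aG$. If $B\phi=b\phi$ with $b>0$, then on
the plane spanned by $\phi$ and $G\phi$ it has the matrix
$\left(\begin{smallmatrix}b&a\\-a&-b\end{smallmatrix}\right)$. The cosine of
the angle between the two eigenlines is $|a|/b$. Hence, with $\Lambda=|B|$,
\[
\varrho_\infty=2^{-\z_{B^2}(0)}\,e^{-\kappa}\,\dL(1-a^2B^{-2})^{-1/2}.
\]
As $a^2$ approaches the lowest eigenvalue of $B^2$, the local term stays
bounded and $\varrho_\infty\to\infty$. So the adiabatic limit is not a local
invariant.
\end{rem}

\section{A Cylinder without a Determinant}\label{s:ex}

In this section we prove Theorem \ref{t:counter}. For $\alpha\in\R$ choose a
flat torus $T^2$ and a flat Hermitian line bundle over it whose Fourier
frequencies form the shifted lattice
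\[
\{\xi=(a,\eta)\mid a\in\tfrac12+\Z,\ \eta\in\alpha a+\Z\}.
\]
Let $E=F$ be the sum of two copies of this bundle. On $M=S^1\times T^2$ put
\[
D=(\partial_u+B_+)(\partial_u+B_-),\qquad
B_\pm(\xi)=\begin{pmatrix}0&a\mp i\eta\\a\pm i\eta&0\end{pmatrix}.
\]
Write $a+i\eta=re^{i\theta}$. The matrices $B_\pm$ are Hermitian and
$B_\pm^2=r^2\ge1/4$. So $D$ is elliptic, its roots are $\pm r$, and on the
whole line
\begin{equation}\label{e:scalar}
\|Df\|=\|(\partial_u^2-r^2)f\|.
\end{equation}
We cut $S^1$ at two points. Then $D_{i,\infty}$ is the invertible operator on
$\R\times T^2$.

We first reduce $\z_R$ to the series
\[
H_\alpha(\s)=\sum_{k\ge1}\ \sum_{\nu\ge1,\ \nu\ \rm odd}
k^{-1-\s}\nu^{-2\s}\cos(\pi k\nu\alpha),\qquad\re\s>\tfrac12 .
\]
Here $\s=4s$. We write $\equiv$ for equality modulo functions meromorphic in
$\re\s>0$.

\begin{prop}\label{p:H}
There is a constant $b>0$ such that
\[
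\z_R(s)\equiv\frac{16\,\s\,\Gamma(\s)\sin\pi s}{\pi}
\Bigl(\frac{2b}{\pi}\Bigr)^{\s}H_\alpha(\s).
\]
\end{prop}

\begin{proof}
The argument leading to \eqref{e:diff} allows us to replace the forms in
\eqref{e:zR} by those of the half-cylinders, with $V=0$. These split into
Fourier modes. By scaling, each mode reduces to $r=1$ with the parameter
$t=\mu/r$.

Let $e^\pm$ be orthonormal eigenvectors of $B_-$ with eigenvalues $\pm1$. A
unit eigenvector of $B_+$ with eigenvalue $1$ is $c_+e^++c_-e^-$, where
$|c_+|=|\cos\theta|$ and $|c_-|=|\sin\theta|$. The solutions which decay at
$+\infty$ are spanned by
\begin{equation}\label{e:basis}
e^{-u}e^+,\qquad c_+ue^{-u}e^+-\tfrac12c_-e^{-u}e^- .
\end{equation}
In particular stability fails where $\sin\theta=0$.

Cauchy data in $W_1$ extend to $u>0$ with $Df=0$. By \eqref{e:scalar}, $Q_1$ is
therefore the restriction to $W_1$ of $h_t\otimes1$, where $h_t$ is the form on
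$\C^2$ given by
\[
h_t[\phi]=\min\bigl\{\|v''-v\|^2_{L^2(\R)}+t^4\|v\|^2_{L^2(\R_-)}
\bigm|\gamma v=\phi\bigr\}.
\]
The determinant of $Q_1$ in the basis \eqref{e:basis} is
\[
\det h_t\cdot\bigl(\cos^2\theta+\beta(t)^2\sin^2\theta\bigr),\qquad
\beta(t)=\frac{h_t[(1,-1)]}{2\sqrt{\det h_t}} .
\]
By (N1), the $(j,k)$ entry of $h_t$ is a classical symbol in $t$ of order
$3-j-k$, and the matrix of leading coefficients is positive definite. So
$\beta$ is a positive classical symbol, and $\beta(t)=bt+O(1)$ with $b>0$.

The reflection $u\mapsto-u$ has the effect of replacing $\xi$ by $-\xi$. So
$Q_2$ has the same determinant as $Q_1$, and the two components of $Y$
contribute equally. By \eqref{e:scalar}, $\det Q_0$ does not depend on
$\theta$. Therefore
\[
\z_R(s)\equiv\frac{2\sin\pi s}{\pi}\sum_\xi r^{-\s}
\Mm\bigl[\partial_t^l\bigl(g_0(t)-2g(\eta/a,t)\bigr)\bigr](\s),
\]
where $g_0$ does not depend on $\xi$ and
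\[
g(x,t)=\log\frac{1+x^2\beta(t)^2}{1+x^2}.
\]
The interchange of sum and integral is justified by the bounds
$|\partial_t^kg|\le C_k(1+t)^{-k}$, $k\ge1$, which are uniform in $x$.

For a smooth periodic function $\psi$, the Epstein series
$\sum r^{-\s}\psi(\theta)$ is meromorphic on $\C$ and depends continuously on
$\psi$, by Poisson summation. This disposes of $g_0$. In \eqref{e:parts} for
$g$, split the integral at $t=1$ and integrate by parts on $[1,\infty)$. The
integral over $[0,1]$ and the boundary term are smooth in $\theta$ and
meromorphic in $\s$, so they can be dropped too. We are left with
\begin{equation}\label{e:left}
\z_R(s)\equiv-\frac{4\s\sin\pi s}{\pi}\sum_{a,\eta}|a|^{-\s}\phi_\s(\eta/|a|),
\end{equation}
where
\[
\phi_\s(x)=(1+x^2)^{-\s/2}\int_1^\infty t^{-\s-1}g(x,t)\,dt .
\]
For $\re\s>0$ the function $\phi_\s$ is continuous. Away from $x=0$ it is a
classical symbol of order $-\s$, holomorphic in $\s$. In particular
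$\hat\phi_\s(0)=\int\phi_\s\,dx$ extends meromorphically to $\re\s>0$.

For $\omega\ne0$ the Fourier transform of $\log(1+x^2\beta^2)$ is
$-2\pi|\omega|^{-1}e^{-|\omega|/\beta}$. Since $1/\beta=1/(bt)+O(t^{-2})$, we
have
\[
\int_1^\infty t^{-\s-1}e^{-|\omega|/\beta(t)}dt
=\Gamma(\s)b^\s|\omega|^{-\s}+O(|\omega|^{-1-\re\s}).
\]
The parts of our functions supported away from $x=0$ have Fourier transforms
which decrease rapidly at infinity. Near $x=0$ the factor $(1+x^2)^{-\s/2}$
acts on the Fourier transform by convolution with a Schwartz function of
integral one. Hence, for $|\omega|\ge1$ and locally uniformly in $\re\s>0$,
\begin{equation}\label{e:ft}
\hat\phi_\s(\omega)=-2\pi\Gamma(\s)b^\s|\omega|^{-1-\s}+O(|\omega|^{-2-\re\s}).
\end{equation}

For $\re\s>2$, Poisson summation in $\eta$ turns the sum in \eqref{e:left} into
\[
\sum_a|a|^{1-\s}\sum_{k\in\Z}\hat\phi_\s(2\pi k|a|)\,e^{2\pi ik\alpha a}.
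\]
The terms with $k=0$ give a meromorphic function. The remainder in
\eqref{e:ft} gives a series which converges for $\re\s>0$. With $|a|=\nu/2$,
the leading term gives $-4\Gamma(\s)(2b/\pi)^\s H_\alpha(\s)$.
\end{proof}

Theorem \ref{t:counter} now follows from the next lemma.

\begin{lem}
For all $\alpha$ outside a set of first category, the line $\re\s=1/2$ is a
natural boundary of $H_\alpha$.
\end{lem}

\begin{proof}
Let $O$ be a disc of rational radius less than $1/2$, centered at a point of
$\frac12+i\mathbb Q$, and let $N$ be a positive integer. Let $F_{O,N}$ be the
set of $\alpha$ for which $H_\alpha$ extends holomorphically to $O$ with
$|H_\alpha|\le N$. If $H_\alpha$ extends meromorphically across some point of
the line, then $\alpha$ lies in one of these countably many sets. By Vitali's
theorem $F_{O,N}$ is closed, and the extension depends continuously on
$\alpha\in F_{O,N}$. It remains to show that $F_{O,N}$ has no interior.

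Suppose that it contains a neighborhood of a reduced fraction $\alpha_0=p/q$.
We may take $p$ even. Let $\psi\in C_c^\infty(\R)$ be even and nonnegative with
integral one. For small $\e$ the average
\[
I_\e(\s)=\int H_{\alpha_0+\e x}(\s)\psi(x)\,dx
\]
is holomorphic on $O$ and bounded by $N$. For $\re\s>1/2$,
\[
I_\e(\s)=\sum_{k\ge1}k^{-1-\s}\,\Sigma_k,\qquad
\Sigma_k=\sum_{\nu\ \rm odd}\nu^{-2\s}\cos(\pi k\nu\alpha_0)\,\hat\psi(\pi k\nu\e).
\]
The double series is entire, so the identity holds on all of $O$.

Fix $\s\in O$ with $\re\s<1/2$. Comparison with an integral shows that
$(k\e)^{1-2\s}\Sigma_k$ is bounded uniformly in $k$ and $\e$. If $q\nmid k$,
the cosines have bounded partial sums. Then $\Sigma_k$ stays bounded as
$\e\to0$, by summation by parts, and $(k\e)^{1-2\s}\Sigma_k\to0$. If $q\mid k$,
the cosines equal $1$ and $(k\e)^{1-2\s}\Sigma_k$ is a Riemann sum. Dominated
convergence gives
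\[
\lim_{\e\to0}\e^{1-2\s}I_\e(\s)
=\frac12\sum_{j\ge1}(qj)^{\s-2}\cdot\int_0^\infty v^{-2\s}\hat\psi(\pi v)\,dv .
\]
The left side is zero, since $|I_\e|\le N$. The sum on the right is nonzero,
since $\re(2-\s)>1$. So the integral vanishes on the left half of $O$, and
hence for all $\re\s<1/2$. But $\hat\psi(0)=1$, so the integral tends to
infinity as $\s\uparrow1/2$. This is a contradiction.
\end{proof}

\appendix

\section{Families of Operators and their Mellin Transforms}

We need an algebra which contains both the classical operators with parameter
and the pseudodifferential projections. Such algebras were constructed in
\cite{GS} and \cite{Sei}. We give a version adapted to the Mellin transform.

Put $d=\dim Y$ and $\Theta=(\Delta_Y+\mu^2)^{1/2}$, where $\Delta_Y$ is a
positive invertible operator of Laplace type. The powers $\Theta^w$ are
classical operators with parameter. Let $I=[0,\infty]$, with the coordinate
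$t$ near $0$ and $1/t$ near $\infty$. Put $\jx=(1+|\xi|^2)^{1/2}$ and
$\rho=\jx+\mu$. Let $S^{k,w}$ consist of the symbols
\begin{equation}\label{e:symb}
a(y,\xi,\mu)=\rho^w\,\tilde a(y,\xi,\mu/\jx),\qquad
\tilde a\in C^\infty(I;S^k_{\rm cl}).
\end{equation}
They have expansions in terms which are homogeneous in $(\xi,\mu)$ for
$\xi\neq0$. Let $\Aa^w$ consist of the families which are given in charts by
symbols in $S^{0,w}$, modulo $(1+\mu)^wC^\infty(I;\Psi^{-\infty})$. For fixed
$\mu$ the operator $\partial_\mu^rA(\mu)$ is classical of order $w-r$. We call
$A\in\Aa^w$ \emph{positive} if it is symmetric and $A\ge c\,\Theta^w$ with
$c>0$ independent of $\mu$.

\begin{prop}\label{p:calc}
{\rm(1)} We have $\Aa^w\Aa^{w'}\subset\Aa^{w+w'}$ and $(\Aa^w)^*=\Aa^w$.
Elements of $\Aa^0$ are uniformly bounded on each Sobolev space. For
$A\in\Aa^w$ the limit $A_\infty=\lim_{\mu\to\infty}\mu^{-w}A(\mu)$ exists on
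smooth sections. It is classical of order zero and is multiplicative in $A$.

{\rm(2)} $\Aa^w$ contains the classical operators with parameter of order $w$.
If $w\ge0$ is an integer, it contains the classical operators of order $w$
which do not depend on $\mu$.

{\rm(3)} If $A,A'\in\Aa^w$ are positive, then $A^{-1}\in\Aa^{-w}$. Moreover
$\log(A^{-1}A')\in\Aa^0$, and its limit is $\log(A_\infty^{-1}A'_\infty)$.
\end{prop}

\begin{proof}
(1) By the chain rule, \eqref{e:symb} with $S^k_{1,0}$ in place of
$S^k_{\rm cl}$ is equivalent to the estimates
\begin{align*}
|\partial_y^\beta\partial_\xi^\alpha\partial_\mu^ra|
&\le C\jx^{k-|\alpha|}\rho^{w-r},&&\mu\ge0,\\
|\partial_y^\beta\partial_\xi^\alpha\partial_z^r(z^wa)|
&\le C\jx^{k+r-|\alpha|}(z\rho)^w,&&z=1/\mu\in(0,1].
\end{align*}
For the converse implication one uses the first estimate for $t\le2$ and the
second for $t\ge1$. The weights $\rho$ and $z\rho$ satisfy Peetre's inequality
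uniformly in $\mu$. So Leibniz's rule and the usual composition theorem show
that the remainder after $N$ terms in the symbol of a product satisfies these
estimates with $k$ lowered by $N$. The terms of the expansion have the form
\eqref{e:symb}. Hence so does the full symbol.

Adjoints and changes of coordinates are treated in the same way. A change of
coordinates multiplies $t$ by a positive classical symbol of order zero, and
this preserves smoothness on $I$. The estimates with $w=k=0$ give the uniform
bounds. The operator $A_\infty$ has the symbol $\tilde a(y,\xi,\infty)$. The
convergence takes place in a fixed class $S^N_{1,0}$, so the limit is
multiplicative.

(2) Classical symbols of order zero are the smooth functions of the point
$\omega=(1,\xi)/\jx$ of a closed hemisphere. Those with parameter are the
smooth functions of $(\omega,t)/\sqrt{1+t^2}$, and this depends smoothly on
$\omega$ and $t\in I$. Also $(\jx^2+\mu^2)^{1/2}/\rho$ is a smooth positive
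function on $I$. This proves the first claim. The second holds because
$\jx/\rho=1/(1+t)$ is smooth on $I$.

(3) We first show that if $A\in\Aa^0$ has a uniformly bounded inverse on
$L^2$, then $A^{-1}\in\Aa^0$. Apply $A(t\langle r\xi\rangle)$ to
$e^{ir y\cdot\xi}\psi(y)$ and let $r\to\infty$. This shows that the principal
part of $\tilde a(\cdot,\cdot,t)$ has a uniformly bounded inverse for
$t<\infty$, and hence on $I$. The usual construction gives $P\in\Aa^0$ with
$AP=1-R_1$ and $PA=1-R_2$, where $R_1,R_2\in C^\infty(I;\Psi^{-\infty})$. Then
\[
A^{-1}=P+PR_1+R_2A^{-1}R_1 .
\]
So $A^{-1}$ is uniformly bounded on every Sobolev space. Each derivative
$\partial_z^rA^{-1}$ is then uniformly bounded from $H^{p+r}$ to $H^p$, since
the same is true of $\partial_z^rA$. Therefore
$R_2A^{-1}R_1\in C^\infty(I;\Psi^{-\infty})$ and $A^{-1}\in\Aa^0$. The argument
allows an additional smooth compact parameter.

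If $A,A'$ are positive, then $\Theta^{-w/2}A\Theta^{-w/2}$ and
$\Theta^{-w/2}A'\Theta^{-w/2}$ are uniformly positive elements of $\Aa^0$. This
gives $A^{-1}\in\Aa^{-w}$. The family $\Theta^{w/2}A^{-1}A'\Theta^{-w/2}$ is
uniformly similar to a positive family with spectrum in a compact interval of
$(0,\infty)$. Its resolvent on a contour around this interval lies in $\Aa^0$,
and so does its logarithm, by Cauchy's formula. Conjugating back and using (1)
completes the proof.
\end{proof}

We use the following fact from \cite{KV} (see also \cite{PS}). If $X(\s)$ is a
holomorphic family of classical operators of order $-\s$, then $\Tr X(\s)$
continues meromorphically as the canonical trace. It has at most a simple pole
at $0$, with residue
\[
\res X(0)=(2\pi)^{-d}\int_{S^*Y}\operatorname{tr}x_{-d},
\]
where $x_{-d}$ is the term of degree $-d$ in the symbol of $X(0)$.

\begin{prop}\label{p:mellin}
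Let $K=A^{-1}A'$, where $A,A'\in\Aa^w$ are positive. Then $\Mm[\ell(K)]$
extends meromorphically from $d<\re\s<l$ to $\C$, with at most a simple pole
at $0$. If $K(0)-1$ is smoothing, its constant term at $0$ is
\[
\log\dL K_\infty-\log\dF K(0)+\kappa,
\]
where $\kappa$ is given by \eqref{e:kappa}.
\end{prop}

\begin{proof}
By Cauchy's formula, $\partial_\mu\log K-K^{-1}\partial_\mu K$ is an integral
of commutators. As in the proof of \eqref{e:add}, it follows that
$\ell(K)=\Tr\partial_\mu^l\log K$.

Put $L(\s)=\Mm[\partial_\mu^l\log K](\s)$. If $\log K$ has the symbol
\eqref{e:symb}, then $L(\s)$ has the symbol
\[
\jx^{-\s}\,\Mm[\partial_t^l\tilde a(y,\xi,\cdot)](\s).
\]
By \eqref{e:parts} and Taylor expansion at the two ends of $I$, the second
factor is a meromorphic function on $\C$ with values in $S^0_{\rm cl}$. It is
holomorphic for $|\re\s|<1$, because $\partial_t\tilde a=O(t^{-2})$. The
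smoothing part of $\log K$ is treated in the same way. So $L(\s)$ is a
meromorphic family of classical operators of order $-\s$, and
\[
L(\s)=\int_0^\infty\mu^{-\s}\partial_\mu\log K(\mu)\,d\mu,\qquad|\re\s|<1 .
\]
The symbol of $\partial_\mu^l\log K$ is $O(\rho^{-l})$. By Fubini's theorem,
$\Mm[\ell(K)](\s)=\Tr L(\s)$ for $d<\re\s<l$. This gives the first assertion.

We have $L(0)=\log K_\infty-\log K(0)$. Write
$L(\s)=L(0)\Lambda^{-\s}+\s X(\s)$. Then $X$ is a holomorphic family of order
$-\s$ near $0$, and $X(0)=L'(0)+L(0)\log\Lambda$. The constant term of
$\Tr L(\s)$ is therefore $\Tr_\Lambda L(0)+\res X(0)$. If $K(0)-1$ is
smoothing, then so is $\log K(0)$. In that case
$\Tr_\Lambda\log K(0)=\log\dF K(0)$ and $\res X(0)=\kappa$.
\end{proof}

\end{document}
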